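\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\noi}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\kappa}
\newcommand{\iy}{\infty}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\calF}{{\cal F}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calU}{{\cal U}}
\newcommand{\qed}{\hfill$\Box$\medskip}

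\title{Explicit fluid limits and second order asymptotics for\\
earliest-deadline-first queues with reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a single-server queue in which customers are admitted to service in order of their deadlines and renege if service has not begun in time. The reneging count and the lead time profile are shown to satisfy an exact variational identity. It yields an explicit fluid limit for general time-varying data, where the only regularity required of the arrivals is that no fluid mass has zero patience. For renewal primitives with finite variances we also bound the error of the fluid approximation and identify the second order term. If the patience distribution satisfies $G(x)=o(\sqrt x)$ at zero, this term has order $\sqrt N$ and is a maximum of Gaussian fluctuations. The exponent $1/2$ is sharp: for Poisson arrivals and $G(x)\sim cx^\gamma$, $\gamma<1/2$, the term is deterministic, has order $N^{1-\gamma}$, and involves the moment of order $1+\gamma$ of the service time.

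\medskip
\noi{\bf AMS subject classifications:} 60K25, 60F17, 60G57, 68M20

\medskip
\noi{\bf Keywords:} earliest deadline first, reneging, fluid limits, rate of convergence, central limit theorem, measure-valued processes
\end{abstract}

\section{Introduction}

In many real-time systems a job has value only if it is taken up before a known deadline. A natural way to run such a system is the earliest-deadline-first (EDF) discipline, and its performance is measured by the number of jobs that are lost. This paper is concerned with the non-preemptive version of EDF in which deadlines refer to the beginning of service. A waiting customer reneges when its \emph{lead time}, the time left until its deadline, reaches zero, and a customer in service always completes. Arrival and service rates are of order $N$, while patience times and the time horizon are of order one.

Optimality properties of this discipline go back to Panwar, Towsley and Wolf \cite{PTW}. Scaling limits for preemptive EDF were obtained in heavy traffic by Doytchinov, Lehoczky and Shreve \cite{DLS} without reneging, and by Kruk, Lehoczky, Ramanan and Shreve \cite{KLRS} with reneging. The accuracy of the former approximation is studied in \cite{KLS}. In that regime the load is close to one, the horizon is long compared with the patience times, and the state collapses to one dimension.

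In the regime considered here, Decreusefond and Moyal \cite{DM} treated Markovian arrivals and services. Atar, Biswas and Kaspi \cite{ABK} proved a fluid limit for the G/G/1+G queue with constant rates, and described it by a Skorohod problem with a moving barrier. They require a strictly increasing patience distribution, continuous at a critical level, and an atomless initial profile whose support reaches down to that level. The most general single-server result known to us is due to Atar, Biswas, Kaspi and Ramanan \cite{ABKR}. It allows time-varying rates and removes the strict monotonicity. There the limit is characterized implicitly, as the unique solution of equations involving a measure-valued Skorohod map. The data are atomless, the intensity of arrivals with short patience is small uniformly in time, and the service rate is bounded away from zero. That approach was extended to many servers in \cite{ABK2} and to networks in \cite{AS}. All these fluid results are laws of large numbers. Fluctuations about the fluid limit have recently been obtained for processor sharing with reneging by Loeser \cite{Loe}, but we know of no error bound or fluctuation theorem for EDF with reneging in this regime.

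In this article we prove three results. Theorem \ref{th1} gives the fluid limit by an explicit formula. It permits atoms, service capacity that vanishes or is singular, and arbitrary dependence among the primitives. It thus removes the regularity conditions of \cite{ABK,ABKR} other than the absence of mass at zero patience, which cannot be dropped. Theorem \ref{th2} bounds the expected uniform error for renewal primitives and an arbitrary patience distribution $G$ with $G(0)=0$. Theorem \ref{th3} identifies the second order term, which changes character when $G(x)$ is of order $\sqrt x$ near zero. The last two results appear to be new even for constant rates. We do not study the frontier process of \cite{DLS,ABK}, which our method does not need.

The starting point is a pathwise identity. For a set $U$ of times, count the customers whose whole waiting window lies in $U$ and subtract the service offered during $U$. The number of lost customers is the maximum of this difference over $U$. This is a continuous-time form of classical facts: the deficiency formula for bipartite matchings \cite{Ore}, the optimality of the greedy rule in convex bipartite graphs \cite{Glo}, and the interval test for deadline scheduling \cite{Horn}. The functional so obtained is not Lipschitz, since $U$ may have many short components. The main probabilistic step is to estimate their contribution, and it is here that the threshold $\sqrt x$ arises. What remains is the differentiation of a supremum, in the manner of Mandelbaum and Massey \cite{MM} and Honnappa, Jain and Ward \cite{HJW} for queues without deadlines.

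\medskip
\noi{\bf Notation:}
A horizon $T$ is fixed, and $\D$ is the compact space $[0,T]\times[0,\iy]$. For $x=\iy$, the interval $[0,x]$ is read as $\R_+$. Intervals may be of any type, and may be single points. For signed measures $h$ on $[0,T]\times\R_+$ and $g$ on $[0,T]$, put
\[
\|h\|=\sup_{J,x}|h(J\times[0,x])|,\qquad \|g\|=\sup_J|g(J)|,
\]
where $J$ ranges over subintervals of $[0,T]$ and $x$ over $[0,\iy]$. A continuous function $h$ on $\D$ is regarded as a distribution function, by setting
\[
h(J\times[0,x])=h(\sup J,x)-h(\inf J,x)\Ir_{\{0\notin J\}}.
\]
This extends additively to \emph{simple sets}, that is, finite unions of such rectangles with disjoint $J$'s. Likewise, a continuous $g$ on $[0,T]$ with $g(0)=0$ acts on finite unions of intervals through its increments. A bar denotes division by $N$. The symbol $\Ra$ denotes weak convergence, for processes in the uniform norm as in \cite{VW}. Constants $C$ do not depend on $N$.

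Section 2 describes the model and states the results, and Section 3 contains the proofs.

\section{The queueing model and main results}

In the $N$-th system finitely many customers arrive during $[0,T]$. Customer $i$ has arrival time $a_i$, patience $u_i\in(0,\iy)$ and deadline $d_i=a_i+u_i$. Those present initially have $a_i=0$. We suppress $N$ in this notation and let
\[
\al^N=\sum_i\del_{(a_i,d_i)}.
\]
The capacity of the server is an atomless, locally finite measure $m^N$ on $\R_+$. The $j$-th service consumes $v_j>0$ units of capacity, and
\[
S^N(r)=\max\{n:v_1+\dots+v_n\le r\}.
\]

A customer can enter service only during its \emph{window} $[a_i,d_i)$. Whenever the server is free and some customer can enter, it admits one with the smallest deadline, breaking ties by label. Let $\tau_i$ be the entry time of customer $i$, with $\tau_i=\iy$ if it reneges. The customer is in the queue during $[a_i,d_i\wedge\tau_i)$. A customer in service at time zero is modeled by giving it the smallest deadline, which affects $\al^N$ by one unit of mass.

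Let $R^N(t)$ be the number of customers who renege in $[0,t]$. Let $\calQ^N_t$ be the counting measure of the lead times $d_i-t$ of those in the queue at time $t$, and $Q^N(t)$ its total mass. All three are encoded in
\[
L^N(t,y)=\#\{i:a_i\le t,\ d_i\le t+y,\ \tau_i>t\}=R^N(t)+\calQ^N_t(0,y],\qquad (t,y)\in\D.
\]
In particular $R^N(t)=L^N(t,0)$ and $Q^N(t)=L^N(t,\iy)-L^N(t,0)$.

\begin{definition}
Let $\calU(t)$ be the class of subsets of $[0,t]$ with finitely many connected components. For $U\in\calU(t)$ set
\[
B_{t,y}(U)=\bigcup_{J}J\times[0,x_J],\qquad
x_J=\begin{cases}t+y&\text{if }t\in J,\\ \sup J&\text{otherwise,}\end{cases}
\]
where the union is over the components $J$ of $U$. For finite measures $\al$ on $[0,T]\times\R_+$ and $m$ on $[0,T]$, let
\begin{equation}\label{Lam}
\La[\al,m](t,y)=\sup_{U\in\calU(t)}\big\{\al(B_{t,y}(U))-m(U)\big\}.
\end{equation}
\end{definition}
We call the expression in braces the \emph{value} of $U$. For $a<d$,
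\begin{equation}\label{window}
(a,d)\in B_{t,y}(U)\iff a\le t,\quad d\le t+y,\quad [a,d)\cap[0,t]\subset U.
\end{equation}

\begin{assumption}\label{A1}
There are deterministic finite measures $\al$ and $m$ such that, in probability,
\begin{itemize}
\item[(i)] $\bar\al^N\to\al$ weakly, and $\al$ is carried by $\{(a,d):d>a\}$;
\item[(ii)] $\bar m^N[0,t]\to m[0,t]$ for each $t\le T$, and $m$ is atomless;
\item[(iii)] $S^N(Nr)/N\to r$ for each $r\ge0$.
\end{itemize}
\end{assumption}
From now on $\La$ stands for $\La[\al,m]$.

\begin{theorem}\label{th1}
Let Assumption \ref{A1} hold.
\begin{itemize}
\item[(a)] If $\al(\{a=t\}\cup\{d=t+y\})=0$, then $\bar L^N(t,y)\to\La(t,y)$ in probability.
\item[(b)] If $\|\bar\al^N-\al\|\to0$ in probability, then $\sup_\D|\bar L^N-\La|\to0$ in probability.
\end{itemize}
\end{theorem}

Where the convergence theorem of \cite{ABKR} also applies the two limits must agree, so \eqref{Lam} solves the fluid model equations of that paper.

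\begin{remark}\rm
With mass on the diagonal $\{d=a\}$, the pair $(\al,m)$ no longer determines the limit. Take $a_i=i/N$ and services of duration $3/(2N)$. If $u_i=1/(4N)$, every second customer is lost and $\bar R^N(t)\to t/2$. If $u_i=2/N$, the server never idles after the first arrival and $\bar R^N(t)\to t/3$. The two systems have the same $\al$ and $m$.
\end{remark}

Consider next the \emph{constant rate model} of \cite{ABK}. Arrivals and services are time-accelerated renewal processes with rates $\la^N$ and $\mu^N$, where $\la^N/N\to\la>0$ and $\mu^N/N\to\mu>0$. Patience times are i.i.d., independent of the arrivals, and their distribution converges weakly to a distribution $G$. Let $G_0^N(x)=\al^N(\{0\}\times[0,x])$, and let $G_0$ be the distribution function of a finite measure on $(0,\iy)$ with total mass $Q(0)\ge0$. Following \cite{ABK}, define
\begin{gather*}
H(y,t)=Q(0)-G_0(t+y)+\la\int_0^t(1-G(y+r))\,dr,\qquad \psi(t)=Q(0)+(\la-\mu)t,\\
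\eta(t)=\sup_{s\le t}\,(\psi(s)-H(0,s)),\qquad \phi=\psi-\eta.
\end{gather*}

\begin{corollary}\label{cor1}
In the constant rate model, assume only that $G(0)=0$ and that $\sup_x|\bar G^N_0(x)-G_0(x)|\to0$ in probability. Then
\[
\La(t,y)=\eta(t)+(\phi(t)-H(y,t))^+.
\]
Consequently, in probability and uniformly on $\D$,
\[
\bar R^N(t)\to\eta(t),\qquad \bar Q^N(t)\to\phi(t)^+,\qquad
\bar\calQ^N_t(y,\iy)\to\phi(t)^+\wedge H(y,t).
\]
\end{corollary}
For continuous $G_0$ the condition on $G_0^N$ is just weak convergence. Hence the corollary contains Theorems 1, 2(b) and 3 of \cite{ABK}.

The finer results require more structure, but still allow time-varying rates.

\begin{assumption}\label{A2}
Customers arriving after time zero are labeled $1,2,\dots$ in order of arrival, and the following hold.
\begin{itemize}
\item[(i)] Their counting process is $E^N(t)=E^0(N\int_0^t\la(s)ds)$, where $\la(\cdot)$ is measurable and $0\le\la(\cdot)\le\la^*$ for some $\la^*\in(0,\iy)$. Here $E^0$ is a renewal process whose inter-renewal times $e_i>0$ have mean $1$ and variance $\sigma_A^2<\iy$.
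\item[(ii)] $m^N(dt)=N\mu(t)dt$, where $\mu(\cdot)$ is bounded and measurable and $\mu(\cdot)\ge\mu_*>0$. The $v_j$ are i.i.d.\ with mean $1$ and variance $\sigma_S^2<\iy$.
\item[(iii)] The $u_i$, $i\ge1$, are i.i.d.\ with distribution $G$, and $G(0)=0$.
\item[(iv)] The sequences $(e_i)$, $(v_j)$, $(u_i)_{i\ge1}$ do not depend on $N$. They and $G_0^N$ are mutually independent, and $\sup_x|\bar G^N_0(x)-G_0(x)|\to0$ in probability.
\end{itemize}
\end{assumption}
In this case the fluid data are
\[
m(dt)=\mu(t)dt,\qquad
\al([0,s]\times[0,x])=G_0(x)+\int_0^s\la(r)G(x-r)\,dr.
\]

\begin{theorem}\label{th2}
Let Assumption \ref{A2} hold, and put $\omega_N=\sup_{x>0}G(x)/(1+Nx)$. Then
\[
\E\sup_\D|\bar L^N-\La|\le C\Big(N^{-1/2}+\omega_N+\E\sup_x|\bar G_0^N(x)-G_0(x)|\Big).
\]
\end{theorem}
One always has $\omega_N\to0$. If $G(x)=O(x^\gam)$ at zero with $\gam\le1$, then $\omega_N=O(N^{-\gam})$.

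\begin{assumption}\label{A3}
\begin{itemize}
\item[(i)] $G_0$ is continuous, and $\sqrt N(\bar G^N_0-G_0)\Ra W_0$, where $W_0$ has continuous paths on $[0,\iy]$.
\item[(ii)] For some $\gam\in(0,1/2]$ and $c\in[0,\iy)$, $G(x)/x^\gam\to c$ as $x\downarrow0$.
\item[(iii)] If $c>0$, then $E^0$ is a Poisson process and $\la(\cdot),\mu(\cdot)$ are continuous.
\end{itemize}
\end{assumption}
The case $\gam=1/2$, $c=0$ covers every $G$ with $G(x)=o(\sqrt x)$, including deterministic patience and all bounded densities. It allows general renewal arrivals.

We now describe the limit. The fluid throughput is
\[
\theta(t)=\al([0,t]\times\R_+)-\La(t,\iy).
\]
We shall see that it is continuous and nondecreasing, with $\theta(0)=0$. Let $W_1$ be the continuous centered Gaussian field on $\D$ for which $\E[W_1(s,x)W_1(s',x')]$ equals
\begin{equation}\label{cov}
\int_0^{s\wedge s'}\la(r)\big[G((x\wedge x')-r)+(\sigma_A^2-1)G(x-r)G(x'-r)\big]dr.
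\end{equation}
Let $W_S$ be a standard Brownian motion, and take $W_0,W_1,W_S$ independent. If $\gam=1/2$, put
\[
W(s,x)=W_0(x)+W_1(s,x),\qquad V(t)=\sigma_SW_S(\theta(t)).
\]
If $\gam<1/2$, put $W=0$ and $V=0$. Define the measure
\begin{equation}\label{beta}
\beta(ds)=\frac{c\,\E[v_1^{1+\gam}]}{1+\gam}\,\frac{\la(s)}{\mu(s)^{1+\gam}}\,d\theta(s).
\end{equation}
Finally, let $\calU^*(t,y)$ be the class of closed sets that attain the supremum in \eqref{Lam}.

\begin{theorem}\label{th3}
Let Assumptions \ref{A2} and \ref{A3} hold. Then $\calU^*(t,y)$ is nonempty for all $(t,y)\in\D$. Define
\[
Z(t,y)=\sup_{U\in\calU^*(t,y)}\big\{W(B_{t,y}(U))-V(U)+\beta([0,t]\setminus U)\big\}.
\]
Then
\[
N^\gam(\bar L^N-\La)\Ra Z
\]
in the sense of finite-dimensional distributions. The convergence also holds in the uniform norm on every compact $K\subset\D$ such that the restriction of $Z$ to $K$ is a.s.\ continuous.
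\end{theorem}

The measure $\beta$ accounts for customers whose patience expires before the service in progress at their arrival has ended. Such a loss is felt only outside $U$. Inside $U$ the server cannot keep up in any case, and another customer takes the place of the one who left.

\begin{corollary}\label{cor2}
In Theorem \ref{th3} let $\la$ and $\mu$ be constant. Let $\calS(t)$ be the set of maximizers of $\psi-H(0,\cdot)$ on $[0,t]$, and put $X(t,y)=W(t,t+y)-V(t)$. Then the second order term of the reneging process is
\[
Z(t,0)=\max_{s\in\calS(t)}\{X(s,0)+\beta(s,t]\}.
\]
Moreover, $Z(t,y)=X(t,y)$ whenever $\phi(t)>H(y,t)$. In particular, the second order term of $Q^N(t)$ is $X(t,\iy)-Z(t,0)$ whenever $\phi(t)>0$.
\end{corollary}

\begin{example}\rm
We illustrate Corollary \ref{cor2} in three cases. In the first two, $\gam=1/2$ and $c=0$.

\noi Case 1: $\la=\mu=1$ and $G_0(x)=G(x)=1-e^{-x}$. Then $\eta=0$ and $\calS(t)=[0,t]$. Hence $R^N/\sqrt N$ converges in the uniform norm to the running maximum of $X(\cdot,0)$.

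\noi Case 2: The system starts empty, $\la>\mu$, $\sigma_S>0$, and the patience is a constant $u$. Put $t^*=\la u/(\la-\mu)$. Then $Z(t,0)$ equals $0$ for $t<t^*$, $X(t^*,0)^+$ for $t=t^*$, and $X(t,0)$ for $t>t^*$. Thus $Z$ can be discontinuous, and the term $N^{-1/2}$ in Theorem \ref{th2} cannot be improved.

\noi Case 3: The system starts empty, arrivals are Poisson, $\la\ge\mu$ and $c>0$. For small $t$ we have $\calS(t)=\{0\}$ and $\theta(t)=\mu t$. Hence, in probability,
\[
\frac{R^N(t)}{N^{1-\gam}}\to\frac{c\,\la\,\E[v_1^{1+\gam}]}{(1+\gam)\mu^\gam}\,t .
\]
Thus the term $\omega_N$ in Theorem \ref{th2} cannot be improved in general either.
\end{example}

\section{Proofs}

We begin with three lemmas. The first two are deterministic.

Let the $j$-th service occupy the interval $[b_j,c_j)$, and put $\kap^N=\sum_j\del_{b_j}$. Let $\iota^N$ be the restriction of $m^N$ to the times when the server is idle. Define the \emph{offered service} and the cumulative effort by
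\[
\pi^N=\kap^N+\iota^N,\qquad \theta^N(t)=m^N[0,t]-\iota^N[0,t].
\]
The number of completions by time $t$ is $S^N(\theta^N(t))$, and it differs from $\kap^N[0,t]$ by at most one. Therefore
\begin{equation}\label{pi}
\big|\pi^N[0,t]-m^N[0,t]-\big(S^N(\theta^N(t))-\theta^N(t)\big)\big|\le1.
\end{equation}

For a customer $i$, let $s_i$ be the least $s\in[0,a_i]$ such that, at every time in $[s,a_i)$, the queue contains a customer with deadline at most $d_i$. Put $I_i=[s_i,d_i)$. Given $\del>0$, call $i$ \emph{local} if it reneges by time $T$, $s_i>0$ and $d_i-s_i\le\del$. Let $\Delta^N$ be the number of local customers, and set
\[
k=\lfloor T/\del\rfloor+2,\qquad \Sigma_\del=\{(a,d):d-a\le\del\}.
\]
Write $\La_k$ for the supremum \eqref{Lam} restricted to sets with at most $k$ components.

\begin{lemma}\label{lem1}
\begin{itemize}
\item[(a)] Suppose $a_i\le t<\tau_i$. Then the server is busy throughout $I_i\cap[0,t]$, and every customer who enters service during this interval has its window contained in $I_i$.
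\item[(b)] $L^N=\La[\al^N,\pi^N]$.
\item[(c)] $0\le L^N-\La_k[\al^N,\pi^N]\le\Delta^N\le\al^N(\Sigma_\del)$.
\end{itemize}
\end{lemma}

\noi{\bf Proof:}
(a) At each time in $I_i\cap[0,t]$ the queue contains a customer with deadline at most $d_i$. Before $a_i$ this holds by the definition of $s_i$, and from $a_i$ on, $i$ is such a customer. So the server is busy, and any customer $l$ admitted at such a time has $d_l\le d_i$. If $a_l<s_i$, then $l$ would be in the queue throughout $[a_l,s_i)$, contrary to the minimality of $s_i$.

(b) Fix $(t,y)$. Let $\calL$ be the set of customers counted by $L^N(t,y)$, and let $\calL(U)$ consist of those $i\in\calL$ with $(a_i,d_i)\in B_{t,y}(U)$. By \eqref{window}, a customer whose point lies in $B_{t,y}(U)$ either belongs to $\calL(U)$ or enters service at a time in $U$. Hence
\begin{equation}\label{hall}
\al^N(B_{t,y}(U))-\pi^N(U)\le|\calL(U)|,\qquad U\in\calU(t).
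\end{equation}
Now let $\calL'\subset\calL$ and $U=\bigcup_{i\in\calL'}I_i\cap[0,t]$. By (a), $\iota^N(U)=0$, and every customer who enters service during $U$ has its point in $B_{t,y}(U)$. So \eqref{hall} is an equality for this $U$. Also $\calL(U)\supset\calL'$. Taking $\calL'=\calL$ proves (b).

(c) Take for $\calL'$ the members of $\calL$ that are not local. For each of them, $I_i\cap[0,t]$ contains $0$, or contains $t$, or is longer than $\del$. The resulting set $U$ has at most $k$ components, equality holds in \eqref{hall}, and every member of $\calL\setminus\calL(U)$ is local. Finally, a local customer has $u_i\le\del$. \qed

\begin{lemma}\label{lem2}
Let $\al,\al'$ and $m,m'$ be finite measures.
\begin{itemize}
\item[(a)] $0\le\La[\al,m]-\La_k[\al,m]\le\al(\Sigma_\del)$.
\item[(b)] $|\La_k[\al,m]-\La_k[\al',m']|\le k(\|\al-\al'\|+\|m-m'\|)$.
\item[(c)] Suppose the Prohorov distance between $\al$ and $\al'$, for the maximum metric on the plane, is less than $\eps$. Put $\Gamma_\eps=\{|a-t|\le\eps\}\cup\{|d-t-y|\le\eps\}$. Then
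\[
\La_k[\al,m](t,y)\le\La_k[\al',m](t,y)+\al'(\Gamma_\eps)+\eps+2k\sup_sm[s,s+\eps].
\]
\end{itemize}
\end{lemma}

\noi{\bf Proof:}
(a) Delete from $U$ the components of length at most $\del$ that contain neither $0$ nor $t$. At most $k$ components remain. The deleted rectangles are disjoint subsets of $\Sigma_\del$.

(b) The set $B_{t,y}(U)$ is a disjoint union of at most $k$ rectangles.

(c) Let $U^\eps$ be the closed $\eps$-neighborhood of $U$ in $[0,t]$. It has at most $k$ components, and $m(U^\eps)\le m(U)+2k\sup_sm[s,s+\eps]$. It suffices to show that the $\eps$-neighborhood of $B_{t,y}(U)$ lies in $B_{t,y}(U^\eps)\cup\Gamma_\eps$. Let $(a,d)\notin\Gamma_\eps$ be within $\eps$ of $J\times[0,x_J]$. Then $a\le t$, $d\le t+y$, and $a$ lies in the component $J'$ of $U^\eps$ that contains $J$. If $t\in J'$ we are done. Otherwise $d\le\sup J+\eps\le\sup J'$, as required. \qed

The bound $\Delta^N\le\al^N(\Sigma_\del)$ is enough for the fluid limit. For the finer results we need to know that the intervals $I_i$ of local customers have length of order $1/N$. Whenever Assumption \ref{A2} is in force, we fix $\del>0$ such that
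\begin{equation}\label{delta}
G(\del)<\eps_0:=\mu_*/(4\la^*).
\end{equation}
We also write $S$ for $S^N$, and set $a_i=\iy$ for $i>E^N(T)$.

\begin{lemma}\label{lem3}
Under Assumption \ref{A2} there are random variables $D_i\ge0$, $i\ge1$, such that $u_i$ is independent of $(a_i,D_i)$, every local customer satisfies $N(d_i-s_i)\le D_i$, and
\begin{equation}\label{sumD}
\E\sum_{i\le E^N(T)}(1+D_i)\le CN.
\end{equation}
Consequently, $\E\Delta^N\le CN\omega_N$.
\end{lemma}

\noi{\bf Proof:}
Define
\[
M_i=\max_{0\le n<i}\sum_{l=i-n}^{i-1}\big(\Ir_{\{u_l\le\del\}}-\eps_0e_{l+1}\big)
+\sup_{n\ge0}\sum_{l=i+1}^{i+n}\big(\Ir_{\{u_l\le\del\}}-\eps_0e_l\big),
\]
and $Y_j=v_j+Y_j^-+Y_j^+$, where $v_0=Y_0^-=0$ and
\[
Y_j^-=\max_{0\le n<j}\sum_{l=j-n}^{j-1}(v_l-2),\qquad
Y_j^+=\sup_{n\ge0}\sum_{l=j+1}^{j+n}(v_l-2).
\]
For $i\le E^N(T)$, let $p(i)=\kap^N[0,a_i)$ and
\[
D_i=\frac2{\mu_*}\,(Y_{p(i)}+2M_i).
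\]
For other $i$ let $D_i=0$. The evolution of the system before $a_i$ does not involve $u_i$, and neither do $M_i$ and the $Y_j$. This gives the independence.

Let $i$ be local, and put $\ell=d_i-s_i$. Let $n_-$ and $n_+$ be the numbers of services that begin in $[s_i,a_i)$ and in $[a_i,d_i)$, respectively. By Lemma \ref{lem1}(a), the server is busy throughout $I_i$. The services in progress during $I_i$ have indices between $p(i)-n_-$ and $p(i)+n_+$. Hence
\begin{equation}\label{work}
N\mu_*\ell\le m^N(I_i)\le Y_{p(i)}+2(n_-+n_+).
\end{equation}
By the same lemma, the $n_-+n_+$ customers admitted during $I_i$ arrive in $I_i$ and have patience at most $\del$. They differ from $i$, and they are not initial customers because $s_i>0$. If $i',\dots,i''$ are all the customers arriving in $I_i$, then $e_{i'+1}+\dots+e_{i''}\le N\la^*\ell$. Therefore
\[
n_-+n_+\le M_i+\eps_0N\la^*\ell=M_i+N\mu_*\ell/4.
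\]
Together with \eqref{work}, this gives $N\ell\le D_i$.

We turn to \eqref{sumD}. By \eqref{delta}, each term of $M_i$ is dominated by the supremum of a random walk whose increments are at most $1$ and have negative mean. Such a supremum has exponential tails, so $\sup_i\E M_i^2<\iy$. Also
\[
\p(i\le E^N(T))\le\min\big\{1,\ e^{N\la^*T}(\E e^{-e_1})^i\big\}.
\]
The Cauchy--Schwarz inequality now gives
\[
\E\sum_{i\le E^N(T)}(1+M_i)\le C\sum_i\p(i\le E^N(T))^{1/2}\le CN.
\]

It remains to bound $\E\sum_{j\ge0}Y_jK_j$, where $K_j=\#\{i\le E^N(T):p(i)=j\}$. Since the $v_l$ have finite variance, $\sup_j\E Y_j^\pm<\iy$. Also $K_0\le1$.

Fix $j\ge1$. Let $\calF_n$ be generated by the initial condition, all the $u_l$ and $v_l$, and $e_1,\dots,e_n$. The first index $n_j\le E^N(T)$ with $p(n_j)\ge j$, taken to be $\iy$ if there is none, is an $(\calF_n)$-stopping time. It can be finite only on the event
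\[
\Omega_j=\{v_1+\dots+v_{j-1}\le m^N[0,T]\}\in\calF_0.
\]
The customers counted by $K_j$ are consecutive, begin with $n_j$, and arrive after $b_j$. All but possibly the last arrive before $c_j$, because an arrival at a free server starts a new service. Since $c_j-b_j\le v_j/(N\mu_*)$, we have, on $\{n_j<\iy\}$,
\[
K_j\le2+\max\{n:e_{n_j+1}+\dots+e_{n_j+n}\le\la^*v_j/\mu_*\}.
\]
The variables $e_{n_j+1},e_{n_j+2},\dots$ are i.i.d.\ and independent of $\calF_{n_j}$. Hence
\[
\E[K_j\mid\calF_0]\le C(1+v_j)\Ir_{\Omega_j}.
\]
Now $v_j$, $Y_j^+$ and $(Y_j^-,\Ir_{\Omega_j})$ are independent. Moreover, $Y_j^-$ is nondecreasing and $\Ir_{\Omega_j}$ is nonincreasing in $v_1,\dots,v_{j-1}$, so they are nonpositively correlated by Harris' inequality. Thus $\E[Y_jK_j]\le C\p(\Omega_j)$. Since
\[
\sum_{j\ge1}\p(\Omega_j)=1+\E S(m^N[0,T])\le CN,
\]
we obtain \eqref{sumD}.

Finally, a local customer has $u_i\le D_i/N$. By independence,
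\[
\E\Delta^N\le\E\sum_{i\le E^N(T)}G(D_i/N)\le\omega_N\,\E\sum_{i\le E^N(T)}(1+D_i)\le CN\omega_N.
\]
\qed

\subsection{Proofs of the fluid limit and the error bound}

\noi{\bf Proof of Theorem \ref{th1}:}
By monotonicity, the limits in Assumption \ref{A1}(ii) and (iii) hold uniformly on compact sets. Since $\theta^N(t)\le m^N[0,T]$, \eqref{pi} gives $\|\bar\pi^N-m\|\to0$ in probability. By Lemmas \ref{lem1}(c) and \ref{lem2}(a),(b), for every $\del>0$,
\[
|\bar L^N-\La|\le\bar\al^N(\Sigma_\del)+\al(\Sigma_\del)+k\|\bar\pi^N-m\|
+\big|\La_k[\bar\al^N,m]-\La_k[\al,m]\big|.
\]
Under the hypothesis of (b), the last term tends to zero uniformly, by Lemma \ref{lem2}(b). Under the hypothesis of (a) it tends to zero at $(t,y)$. To see this, apply Lemma \ref{lem2}(c) in both directions, and use that $\Gamma_\eps$ is closed, that $\al(\Gamma_\eps)\downarrow0$ as $\eps\downarrow0$, and that $m$ is atomless.

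Since $\Sigma_\del$ is closed, $(\bar\al^N(\Sigma_\del)-\al(\Sigma_\del))^+\to0$ in probability. By Assumption \ref{A1}(i), $\al(\Sigma_\del)\downarrow0$ as $\del\downarrow0$. Letting $N\to\iy$ and then $\del\downarrow0$ completes the proof. \qed

\noi{\bf Proof of Corollary \ref{cor1}:}
By the law of large numbers, $N^{-1}\sum_{a_i>0}\del_{(a_i,u_i)}$ converges weakly, in probability, to $\la\,da\,dG(u)$. The image of this limit under $(a,u)\mapsto(a,a+u)$ has a continuous distribution function, so the images converge in $\|\cdot\|$. Hence Theorem \ref{th1}(b) applies, and it remains to compute $\La$.

Put
\[
f_y(\ell)=\int_0^\ell(\la G(y+r)-\mu)\,dr.
\]
This function is convex and vanishes at zero, so it is superadditive. A component $J$ of length $\ell$ contributes to the value of $U$ the amount
\[
f_0(\ell)+G_0(\ell)\Ir_{\{0\in J\}}\ \text{ if }t\notin J,\qquad
f_y(\ell)+G_0(t+y)\Ir_{\{0\in J\}}\ \text{ if }t\in J.
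\]
Thus $[0,s)$ has value $G_0(s)+f_0(s)=\psi(s)-H(0,s)$ for $0\le s\le t$, and $[0,t]$ has value $G_0(t+y)+f_y(t)=\psi(t)-H(y,t)$.

Let $U\ne[0,t]$. Let $q$ be the length of its component containing $t$, with $q=0$ if there is none, and let $p$ be the total length of its other components. The value of $U$ is at most $G_0(p)+f_0(p)+f_y(q)$. If $f_y(q)\le0$, this is at most $\eta(t)$. If $f_y(q)>0$, then $\la G(y+r)>\mu$ for $r\ge q$, and so
\begin{equation}\label{merge}
f_0(p)+f_y(q)\le f_y(p+q)\le f_y(t),
\end{equation}
where the second inequality is strict unless $p+q=t$. In this case the value of $U$ is at most that of $[0,t]$. Hence $\La(t,y)=\eta(t)\vee(\psi(t)-H(y,t))$, which is the stated formula. The three limits follow because $\phi(t)\le H(0,t)$ and $H(\iy,t)=0$. \qed

For the rest of the paper Assumption \ref{A2} holds. We split the arrival fluctuations as is done for infinite-server queues in \cite{KP}. With $\hat E^N(t)=N^{-1/2}(E^N(t)-N\int_0^t\la(r)dr)$,
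\begin{equation}\label{split}
\sqrt N(\bar\al^N-\al)([0,s]\times[0,x])=\sqrt N(\bar G_0^N-G_0)(x)+X_1^N(s,x)+X_2^N(s,x),
\end{equation}
where
\begin{align*}
X_1^N(s,x)&=N^{-1/2}\sum_{i\le E^N(s)}\big(\Ir_{\{d_i\le x\}}-G(x-a_i)\big),\\
X_2^N(s,x)&=\int\hat E^N\big(s\wedge(x-u)^+\big)\,dG(u).
\end{align*}
We use two standard facts about independent, not necessarily identically distributed, random points $\xi_1,\dots,\xi_n$ of the quadrant. Put
\[
\Xi(z)=\sum_{i\le n}\big(\Ir_{\{\xi_i\le z\}}-\p(\xi_i\le z)\big),\qquad z\in\D,
\]
where the order is coordinatewise.
\begin{itemize}
\item[(E1)] $\E\sup_z|\Xi(z)|\le C\sqrt n$, with a universal constant.
\item[(E2)] Suppose the points depend on $N$, $n=O(N)$, and $N^{-1}\sum_i\p(\xi_i\le z)$ converges uniformly to a continuous function on $\D$. If the covariances of $N^{-1/2}\Xi$ converge, then $N^{-1/2}\Xi$ converges weakly to a continuous centered Gaussian field.
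\end{itemize}
Since quadrants form a Vapnik--Chervonenkis class, (E1) follows by symmetrization and chaining \cite[Sections 2.2, 2.3, 2.6]{VW}, and (E2) is a special case of \cite[Theorem 2.11.1]{VW}.

\medskip
\noi{\bf Proof of Theorem \ref{th2}:}
Consider a component of $U$ that contains neither $0$ nor $t$ and has length $\ell\le\del$. By \eqref{delta}, its contribution to the value is at most $(\la^*G(\del)-\mu_*)\ell\le-3\mu_*\ell/4$. Deleting such components shows that
\begin{equation}\label{finite}
\La=\La_k[\al,m].
\end{equation}
Lemmas \ref{lem1}(c) and \ref{lem2}(b) then give
\[
\sup_\D|\bar L^N-\La|\le\bar\Delta^N+k\big(\|\bar\al^N-\al\|+\|\bar\pi^N-m\|\big).
\]
By Lemma \ref{lem3}, $\E\bar\Delta^N\le C\omega_N$. Next,
\[
\sup_{r\le n}|S(r)-r|\le1+\max_{j\le S(n)+1}|v_1+\dots+v_j-j|.
\]
By Doob's inequality and Wald's identity, the mean of the right side is at most $C\sqrt{1+n}$. The same bound holds for $E^0$. Therefore $\E\|\bar\pi^N-m\|\le CN^{-1/2}$ by \eqref{pi}, and $\E\sup|X_2^N|\le C$. Applying (E1) conditionally on $E^0$ gives $\E\sup|X_1^N|\le C$. The result now follows from \eqref{split}. \qed

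\subsection{Proof of the second order limit}

Assumptions \ref{A2} and \ref{A3} are now in force. The estimates just obtained show that Theorem \ref{th1}(b) applies, and we record two consequences. First, for $t\le t'$,
\[
|L^N(t,y)-L^N(t',y')|\le\al^N\big(([0,t]\times[0,t+y])\,\triangle\,([0,t']\times[0,t'+y'])\big)+\pi^N(t,t'].
\]
The distribution functions of $\al$ and $m$ are continuous, so passing to the limit shows that $\La$ is continuous on $\D$. Second, $\kap^N[0,t]=\al^N([0,t]\times\R_+)-L^N(t,\iy)$. Hence, uniformly in probability,
\begin{equation}\label{theta}
\bar\kap^N[0,t]\to\theta(t),\qquad\bar\theta^N(t)\to\theta(t).
\end{equation}
In particular $\theta$ is continuous and nondecreasing, and $\theta(0)=0$.

If $c>0$, call a customer $i\ge1$ \emph{blocked} if $b_j<a_i$ and $d_i\le c_j$ for some $j$. Blocked customers renege. Let $\beta^N$ be the counting measure of their arrival times. If $c=0$, put $\beta^N=0$.

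\begin{lemma}\label{lem4}
In probability, $\|N^{\gam-1}\beta^N-\beta\|\to0$ and
\begin{equation}\label{red}
N^{\gam-1}\sup_{(t,y)\in\D}\big|L^N(t,y)-\beta^N[0,t]-\La_k[\al^N,\pi^N+\beta^N](t,y)\big|\to0.
\end{equation}
\end{lemma}

\noi{\bf Proof:}
If $c=0$, then $\omega_N=o(N^{-\gam})$, and the claim follows from Lemmas \ref{lem1}(c) and \ref{lem3}. Assume $c>0$.

\emph{Step 1: the blocked customers.}
The points $(a_i,u_i)$, $i\ge1$, form a Poisson process with intensity $N\la(s)ds\,dG(u)$. Take its filtration, enlarged at time zero by the initial condition and all the $v_j$. The process
\[
w(s)=\sum_j(c_j-s)\Ir_{\{b_j<s\le c_j\}}
\]
is adapted and left-continuous, and $i$ is blocked if and only if $u_i\le w(a_i)$. So $\beta^N[0,t]$ has compensator
\[
A^N(t)=N\int_0^t\la(s)G(w(s))\,ds.
\]
At most $1+S(m^N[0,T])=O(N)$ services begin by time $T$, and $\E v_1^{1+\gam}<\iy$. Over these services, therefore, $\max_jv_j^{1+\gam}/N\to0$ and $\ell_N:=\max_j(c_j-b_j)\to0$ a.s. By Assumption \ref{A3}(ii),(iii), uniformly in these $j$,
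\[
N^\gam\int_{b_j}^{c_j}\la(s)G(c_j-s)\,ds
=\Big(\frac{c\,\la(b_j)}{(1+\gam)\mu(b_j)^{1+\gam}}+o(1)\Big)\frac{v_j^{1+\gam}}N .
\]
By \eqref{theta} and the law of large numbers, the distribution function of the measure $N^{-1}\sum_jv_j^{1+\gam}\del_{b_j}$ converges uniformly on $[0,T]$, in probability, to $\E[v_1^{1+\gam}]\theta$. We sum the last display over $j$ with $b_j\le t$, noting that the term for the service in progress at $t$ is uniformly negligible. This gives $N^{\gam-1}A^N(t)\to\beta[0,t]$, uniformly in probability.

The martingale $N^{\gam-1}(\beta^N[0,\cdot]-A^N)$ has predictable quadratic variation $N^{2\gam-2}A^N$, which tends to zero in probability. By Lenglart's inequality, $\|N^{\gam-1}\beta^N-\beta\|\to0$. Put
\[
\zeta^N=\sup_{t\le T}\#\{i\text{ blocked}:a_i\le t<d_i\}.
\]
The customers counted at time $t$ arrive in $[t-\ell_N,t]$, and $\beta$ is atomless. Hence $N^{\gam-1}\zeta^N\to0$ in probability.

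\emph{Step 2: the other local customers.}
Let $\tilde\Delta^N$ count the local customers that are not blocked, and fix $r>0$. Since $G(x)\le Cx^\gam$ for all $x$, Lemma \ref{lem3} bounds the mean number of local customers with $D_i>r$ by
\[
\E\sum_{i\le E^N(T)}G(D_i/N)\Ir_{\{D_i>r\}}
\le CN^{-\gam}r^{\gam-1}\,\E\sum_{i\le E^N(T)}D_i\le Cr^{\gam-1}N^{1-\gam}.
\]
Now let $i$ be local and not blocked, with $D_i\le r$. The server is busy throughout $[a_i,d_i)$, so some other customer $l$ enters service during that window. By Lemma \ref{lem1}(a), the windows of both $i$ and $l$ lie in $I_i$. Hence $l\ge1$, and $u_i$, $u_l$ and $|a_i-a_l|$ are all at most $r/N$. For a Poisson process, the mean number of such pairs is at most
\[
2(\la^*)^2TNr\,G(r/N)^2\le Cr^{1+2\gam}N^{1-2\gam}.
\]
Letting $N\to\iy$ and then $r\to\iy$, we get $N^{\gam-1}\E\tilde\Delta^N\to0$.

\emph{Step 3: proof of \eqref{red}.}
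We use the notation of the proof of Lemma \ref{lem1}. For any $U\in\calU(t)$, a blocked customer with $a_i\in[0,t]\setminus U$ and $d_i\le t$ belongs to $\calL\setminus\calL(U)$. By \eqref{hall},
\[
L^N(t,y)\ge\al^N(B_{t,y}(U))-\pi^N(U)+\beta^N([0,t]\setminus U)-\zeta^N.
\]
Conversely, take the set $U$ from the proof of Lemma \ref{lem1}(c). Every $i\in\calL\setminus\calL(U)$ is local. If such an $i$ is blocked and $a_i$ lies in a component $J$ of $U$, then $a_i\le\sup J<d_i$. There are at most $k\zeta^N$ customers of this kind. Since \eqref{hall} is an equality for this $U$,
\[
L^N(t,y)\le\al^N(B_{t,y}(U))-\pi^N(U)+\beta^N([0,t]\setminus U)+\tilde\Delta^N+k\zeta^N.
\]
As $\beta^N([0,t]\setminus U)=\beta^N[0,t]-\beta^N(U)$, the two bounds prove \eqref{red}. \qed

\begin{lemma}\label{lem5}
As distribution functions, $N^\gam(\bar\al^N-\al,\ \bar\pi^N-m)\Ra(W,V)$.
\end{lemma}

\noi{\bf Proof:}
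It suffices to prove convergence with $\sqrt N$ in place of $N^\gam$, to the limit defined for $\gam=1/2$. By the functional central limit theorem for renewal processes, $\hat E^N\Ra\sigma_AW_A(\int_0^\cdot\la(r)dr)$, where $W_A$ is a standard Brownian motion. The map taking $\hat E^N$ to $X_2^N$ is a linear contraction in the uniform norm, and it preserves continuity. So $X_2^N$ converges to a continuous Gaussian field, whose covariance is
\[
\sigma_A^2\int_0^{s\wedge s'}\la(r)G(x-r)G(x'-r)\,dr.
\]

For almost every realization of $E^0$, $\bar E^N\to\int_0^\cdot\la(r)dr$ uniformly. Fix such a realization. Then $N^{-1}\sum_{i\le E^N(s)}G(x-a_i)$ converges uniformly to the continuous function $\int_0^s\la(r)G(x-r)dr$. Since $G$ has at most countably many jumps, the conditional covariance of $X_1^N$ converges to
\[
\int_0^{s\wedge s'}\la(r)\big[G((x\wedge x')-r)-G(x-r)G(x'-r)\big]dr.
\]
By (E2), $X_1^N$ converges conditionally to a continuous Gaussian field whose law does not depend on the realization. So $X_1^N$ and $X_2^N$ converge jointly, with independent limits, and their sum has limiting covariance \eqref{cov}. With \eqref{split}, this gives the first component.

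The process $N^{-1/2}(S(N\cdot)-N\cdot)$ is independent of $\al^N$ and converges to $\sigma_SW_S$. The limit in \eqref{theta} is deterministic. Hence \eqref{pi} and a random time change give the second component, jointly with the first. \qed

The last lemma is deterministic. It computes the directional derivative of $\La_k$ at $(\al,m)$.

\begin{lemma}\label{lem6}
The classes $\calU^*(t,y)$ are nonempty. Let $\eps_N\to0$ be positive, and let $\al_N,m_N$ be finite measures. Suppose the distribution functions of $h_N=(\al_N-\al)/\eps_N$ and $g_N=(m_N-m)/\eps_N$ converge uniformly to continuous functions $h$ and $g$, with $g(0)=0$. Put
\[
\Phi_N=\frac{\La_k[\al_N,m_N]-\La}{\eps_N},\qquad
\Phi(t,y)=\sup_{U\in\calU^*(t,y)}\{h(B_{t,y}(U))-g(U)\}.
\]
Then $\Phi_N\to\Phi$ uniformly on every compact $K\subset\D$ on which the restriction of $\Phi$ is continuous.
\end{lemma}

\noi{\bf Proof:}
We start with a compactness property. Let $(t_N,y_N)\to(t,y)$, let $U_N\in\calU(t_N)$ have at most $k$ components, and write $B_N=B_{t_N,y_N}(U_N)$. Pass to a subsequence along which the number of components is constant and the $l$-th component $J_N^l$ has endpoints converging to $q_l\le r_l$. We may also assume that neither of the statements $0\in J^l_N$ and $t_N\in J^l_N$ depends on $N$.

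Let $J^l=[0,r_l]$ if $0\in J_N^l$, and $J^l=(q_l,r_l]$ otherwise. Let $x_l=t+y$ if $t_N\in J_N^l$, and $x_l=r_l$ otherwise. Put
\[
U=\bigcup_l[q_l,r_l],\qquad B=\bigcup_lJ^l\times[0,x_l].
\]
Then $U$ is closed, $B$ is simple, and
\begin{equation}\label{compact}
B\subset B_{t,y}(U),\qquad h(B_N)\to h(B),\qquad g(U_N)\to g(U).
\end{equation}
The two limits hold for all continuous $h$ and $g$, and in particular for $\al$ and $m$. By \eqref{finite}, we may apply this to a maximizing sequence at a fixed point $(t,y)$. It follows that $\calU^*(t,y)$ is nonempty.

As shown before \eqref{finite}, if a component of a maximizer has length at most $\del$ and contains neither $0$ nor $t$, then it is a single point. Such points do not affect $\al$, $m$, $h$ or $g$. Thus the supremum defining $\Phi$ may be restricted to sets with at most $k$ components. Using these sets in $\La_k[\al_N,m_N]$, we obtain, on all of $\D$,
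\begin{equation}\label{lower}
\Phi_N\ge\Phi-k(\|h_N-h\|+\|g_N-g\|)=\Phi-o(1).
\end{equation}

For the upper bound, let $(t_N,y_N)\to(t,y)$ in $K$. Choose $U_N$ attaining $\La_k[\al_N,m_N](t_N,y_N)$ to within $\eps_N^2$, and pass to a subsequence as in \eqref{compact}. Then
\[
\Phi_N(t_N,y_N)\le\frac{\al(B_N)-m(U_N)-\La(t_N,y_N)}{\eps_N}+h(B)-g(U)+o(1).
\]
The numerator is nonpositive. By \eqref{lower} the left side is bounded below, so the numerator tends to zero. Since $\La$ is continuous, $\al(B)-m(U)=\La(t,y)$. As $B\subset B_{t,y}(U)$, it follows that $U\in\calU^*(t,y)$ and $\al(B_{t,y}(U)\setminus B)=0$. The latter implies
\[
h(B_{t,y}(U))-h(B)=\lim_N\eps_N^{-1}\al_N(B_{t,y}(U)\setminus B)\ge0.
\]
Thus $\limsup\Phi_N(t_N,y_N)\le\Phi(t,y)$ along the subsequence. The same argument applies within any subsequence. Together with \eqref{lower} and the continuity of $\Phi$ on $K$, this proves uniform convergence on $K$. \qed

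\noi{\bf Proof of Theorem \ref{th3}:}
By Lemmas \ref{lem4} and \ref{lem5},
\[
N^\gam\big(\bar\al^N-\al,\ \bar\pi^N+\bar\beta^N-m\big)\Ra(W,V+\beta).
\]
We use the extended continuous mapping theorem \cite[Theorem 18.11]{V}. It states that if $\xi_N\Ra\xi$, and $F_N(z_N)\to F(z)$ whenever $z_N\to z$ along a subsequence, with $z_N$ in the domain of $F_N$ and $z$ in a set carrying $\xi$, then $F_N(\xi_N)\Ra F(\xi)$. Lemma \ref{lem6}, with $\eps_N=N^{-\gam}$, verifies this condition. The limit is measurable because $\Phi$ is Lipschitz in $(h,g)$. We obtain, in the uniform norm on $K$,
\[
N^\gam\big(\La_k[\bar\al^N,\bar\pi^N+\bar\beta^N]-\La\big)(t,y)\Ra Z(t,y)-\beta[0,t].
\]
Adding $N^{\gam-1}\beta^N[0,t]$ and using Lemma \ref{lem4} gives the assertion on $K$. Every function on a finite set is continuous, so the finite-dimensional distributions converge as well. \qed

\noi{\bf Proof of Corollary \ref{cor2}:}
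We identify the closed maximizers, in the notation of the proof of Corollary \ref{cor1}.

Suppose $\phi(t)>H(y,t)$, so that $\La(t,y)>\eta(t)$. A maximizer $U\ne[0,t]$ would have $f_y(q)>0$, and hence $p+q=t$ by \eqref{merge}. This is impossible for a closed proper subset of $[0,t]$. Thus $\calU^*(t,y)=\{[0,t]\}$ and $Z(t,y)=X(t,y)$.

Now let $y=0$, and suppose that $U\in\calU^*(t,0)$ has a component of length $\ell>0$ that does not contain $0$. Then $f_0(\ell)\ge0$, since otherwise deleting this component would increase the value. The function $f_0$ is convex and is negative just to the right of zero, so it is strictly increasing on $[\ell,\iy)$. The total length $\ell'$ of $U$ satisfies $\ell\le\ell'<t$. Hence the value of $U$ is at most
\[
G_0(\ell')+f_0(\ell')<G_0(t)+f_0(t),
\]
a contradiction. So, up to isolated points, the closed maximizers are the intervals $[0,s]$ with $s\in\calS(t)$. Isolated points contribute nothing to $Z(t,0)$, because $W$, $V$ and $\beta$ are continuous and $W(0,0)=0$. The formula for $Z(t,0)$ follows. \qed

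\end{document}
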